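\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{On the Correlation of Directed Paths through a Vertex of Degree Two
in a Randomly Oriented Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alm and Linusson~\cite{AL} studied the events that a randomly oriented graph
contains a directed path from $a$ to $s$ and a directed path from $s$ to $b$.
They conjectured that these events are never positively correlated when $s$
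has degree at most two. We disprove the conjecture, both for graphs of maximum
degree three and for outerplanar graphs. In each class, the probability that
both events occur can exceed the product of their probabilities by a factor
exponential in the number of vertices. We also determine exactly when two
connection events remain non-positively correlated in all series-parallel
extensions of a graph. The proofs use the Fourier--Walsh expansion of functions
that are invariant under reversal of the orientation, a transfer matrix, and
the Harris inequality.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected simple graph, and direct each of its edges by an
independent toss of a fair coin. For vertices $u$ and $v$, we write $u \to v$
for the event that there is a directed path from $u$ to $v$. Paths of length
zero are allowed. Reversing all the edges preserves the distribution, and so
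$\Pr[u \to v]=\Pr[v \to u]$.

Events with a common source are well understood. By a result of
McDiarmid~\cite{McDiarmid}, the set of vertices reachable from $s$ is
distributed as the cluster of $s$ in bond percolation with parameter $1/2$.
The Harris inequality~\cite{Harris} then shows that $s \to a$ and $s \to b$ are
non-negatively correlated in every graph. Generalizations were obtained by
Linusson~\cite{Linusson} and by Narayanan~\cite{Narayanan}.

The events $a \to s$ and $s \to b$ behave differently, since they compete for
the edges at $s$. We measure their correlation by the ratio
\[
\rho_G(a,s,b)=\frac{\Pr[a \to s,\ s \to b]}{\Pr[a \to s]\,\Pr[s \to b]}.
\]
Alm and Linusson~\cite{AL} showed that $\rho_G \leq 1$ when $G$ is a tree or a
cycle. They also discovered that the competition need not decide the sign: in
the complete graph $K_n$, the correlation is negative for $n=3$, zero for
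$n=4$, and positive for $n \geq 5$. Alm, Janson, and Linusson~\cite{AJL} studied
how the sign depends on the density when the underlying graph is itself random,
and Leander and Linusson~\cite{LL} considered two paths with four distinct
endpoints.

The competition should be strongest when $s$ has few edges. If $s$ has degree
one, the two events are mutually exclusive. If it has degree two, they occur
together only if one edge enters $s$ and the other leaves it. The following
conjecture was made in~\cite{AL} and, as far as we know, has remained open.

\begin{conjecture}[Alm and Linusson]
Let $a,s,b$ be distinct vertices of a connected graph $G$. If $s$ has degree at
most two, then $\rho_G(a,s,b) \leq 1$.
\label{Conj}
\end{conjecture}

\medskip

In this paper we show that Conjecture~\ref{Conj} is false, and that it stays
false if $1$ is replaced by any constant. Our first construction keeps all the
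degrees small.

\begin{theorem}
For every $L \geq 2$ there is a connected graph $G$ of maximum degree three, with
at most $268L$ vertices, which contains distinct vertices $a,s,b$ of degree two
such that
\[
\rho_G(a,s,b) \geq \frac{1.001^{L-1}}{544}.
\]
\label{Thm:Cubic}
\end{theorem}

The degree bound cannot be lowered, since a connected graph of maximum degree
two is a path or a cycle. The exponential order of growth is also the largest
possible: in a graph on $N$ vertices,
$\rho_G(a,s,b) \leq 1/\Pr[a \to s] \leq 2^{N-1}$.

One might hope instead to extend the results on trees and cycles to graphs of a
similarly simple shape. Our second construction shows that this fails already
for outerplanar graphs. It also shows that the two opposite connections
$x \to y$ and $y \to x$ can be positively correlated.

\begin{theorem}
There is an outerplanar graph with distinct vertices $x,y$ such that
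\begin{equation}
\Pr[x \to y,\ y \to x] > \big(\Pr[x \to y]\,\Pr[y \to x]\big)^{0.999}.
\label{Eq:Reciprocal}
\end{equation}
Furthermore, there are a constant $c>1$ and connected outerplanar graphs $G$,
with an arbitrarily large number $N$ of vertices, which contain distinct
vertices $a,s,b$ such that $s$ has degree two and $\rho_G(a,s,b) \geq c^N$.
\label{Thm:Outerplanar}
\end{theorem}

In both constructions, the positive correlation comes from edges which the two
paths can use in the same direction. Our last result says that this is the only
possible cause, and that one such edge suffices once the graph may be extended.
An {\it extension} of a graph is obtained by a finite sequence of operations of
two kinds: subdividing an edge, and adding a new vertex adjacent to the two ends
of an edge. Throughout, a path has no repeated vertices.

\begin{theorem}
Let $H$ be a connected graph, and let $a \neq s$ and $t \neq b$ be vertices of
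$H$. The following are equivalent:
\begin{enumerate}
\item No edge of $H$ is traversed in the same direction by a path from $a$ to
$s$ and by a path from $t$ to $b$.
\item In the random orientation of every extension of $H$,
\[
\Pr[a \to s,\ t \to b] \leq \Pr[a \to s]\,\Pr[t \to b].
\]
\end{enumerate}
\label{Thm:Criterion}
\end{theorem}

The two counterexamples rest on one observation. The two paths cross the graph
in opposite directions, so one of them sees the orientation and the other sees
its reverse. We build a block in which the weight of a crossing is a
non-constant function of the orientation that does not change under reversal.
The covariance between the two crossings is then a variance, and so it is
positive. This gain is small, but it multiplies along a chain of blocks, whereas
the loss at $s$ is paid only once.

\medskip

Section~\ref{Sec:Prelim} collects the tools we need.
Theorem~\ref{Thm:Cubic} is proved in Section~\ref{Sec:Cubic}, and
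Theorem~\ref{Thm:Outerplanar} in Section~\ref{Sec:Outerplanar}. These two
sections can be read independently. Section~\ref{Sec:Criterion} contains the
proof of Theorem~\ref{Thm:Criterion} and two open questions.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Orientations as Points of the Discrete Cube}

Fix a reference direction for each edge of a graph with edge set $E$. An
orientation is then a point $\omega \in \{-1,1\}^E$, where $\omega_e=1$ means that
$e$ has its reference direction. The reversed orientation is $-\omega$. A real
function $f$ of the orientation has the Fourier--Walsh expansion
(see~\cite{ODonnell})
\[
f(\omega)=\sum_{S \subseteq E} \hat f(S) \prod_{e \in S} \omega_e,
\]
and orthonormality of the monomials gives
\begin{equation}
\Var(f)=\sum_{S \neq \emptyset} \hat f(S)^2, \qquad
\Cov\big(f(\omega),f(-\omega)\big)=\sum_{S \neq \emptyset} (-1)^{|S|} \hat f(S)^2.
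\label{Eq:Parseval}
\end{equation}
Thus reversal produces a positive correlation exactly when the non-zero even
levels carry more weight than the odd levels.

We use the following classical inequality.

\begin{theorem}[Harris~\cite{Harris}]
Let $f$ and $g$ be real functions of finitely many independent bits. If both
are non-decreasing, then $\Cov(f,g) \geq 0$. If $f$ is non-decreasing and $g$ is
non-increasing, then $\Cov(f,g) \leq 0$.
\label{Thm:Harris}
\end{theorem}

\subsection{Replacing Edges by Networks}

A {\it network} $W$ is a connected graph with two distinct marked vertices $x$
and $y$, called its terminals. For the random orientation of $W$, put
\[
p(W)=\Pr[x \to y], \qquad r(W)=\Pr[x \to y,\ y \to x].
\]
These two numbers determine the joint distribution of the events $x \to y$ and
$y \to x$. Both $p$ and $r$ are multiplicative when networks are joined in
series.

It is convenient to allow general parameters on the edges of a graph $H$. View
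each edge as a pair of opposite arcs. We say that the edge has {\it parameters}
$(p,r)$ if each of its arcs is open with probability $p$, and both are open with
probability $r$. Different edges are independent, and $u \to v$ now means that
there is a path of open arcs from $u$ to $v$. The parameters $(1/2,0)$ give a
randomly oriented edge. The parameters $(1/2,1/4)$ give two independent arcs.

\begin{lemma}
Let $G$ be obtained from $H$ by replacing each edge $e$ by a network $W_e$, whose
terminals are identified with the ends of $e$. The joint distribution of the
events $u \to v$, for $u,v \in V(H)$, is the same in the random orientation of
$G$ as in $H$ with parameters $(p(W_e),r(W_e))$. This distribution depends
continuously on the parameters.
\label{Lem:Substitution}
\end{lemma}

\begin{proof}
Declare an arc of $e$ open if $W_e$ contains a directed path between its terminals
in the direction of that arc. The networks are edge-disjoint, so different edges
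of $H$ are independent. A path between vertices of $H$ that uses an edge of $W_e$
must cross $W_e$ from one terminal to the other. Hence the two meanings of
$u \to v$ coincide. Finally, the probability of any event is a polynomial in the
parameters.
\end{proof}

Substituting networks for edges in order to adjust connection probabilities
goes back to Moore and Shannon~\cite{MS}. Gadgets that imitate a different
percolation model were also used by Gladkov, Pak, and Zimin~\cite{GPZ} in their
disproof of the bunkbed conjecture.

\section{Counterexamples of Maximum Degree Three}
\label{Sec:Cubic}

\subsection{Two Opposite Crossings of a Tree}

Let $T$ be a tree with $n \geq 3$ leaves, in which all other vertices have degree
three. We label the leaves $1,\ldots,n$ and denote the distance in $T$ by $d$. For
a random orientation of $T$ and a leaf $i$, let $O_i$ be the number of leaves $j$
with $i \to j$, and let $I_i$ be the number of leaves $j$ with $j \to i$. Both
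counts include $j=i$. The quantity
\[
Z=\sum_{i=1}^n O_i=\sum_{i=1}^n I_i
\]
is invariant under reversal. What we need is that its variance is large.

\begin{lemma}
For every leaf $i$,
\[
\E[O_i]=\E[I_i]=\sum_{j=1}^n 2^{-d(i,j)}=\frac32, \qquad \E[I_iO_i]=2.
\]
Moreover, $\Var(Z) \geq n-9/4$.
\label{Lem:Tree}
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $T$, and let $\Lambda$ be the set of leaves of $T$ that lie on
the side of $v$ when $uv$ is deleted. Then
\begin{equation}
\sum_{j \in \Lambda} 2^{-d(v,j)}=1.
\label{Eq:Kraft}
\end{equation}
Indeed, start at $v$ and walk away from $u$, choosing between the two available
edges at random until a leaf is reached. The walk ends at $j$ with probability
$2^{-d(v,j)}$.

Applying~(\ref{Eq:Kraft}) with $u=i$ gives $\sum_{j \neq i} 2^{-d(i,j)}=1/2$, which
proves the first assertion. Only one edge meets $i$, and so $(I_i-1)(O_i-1)=0$.
Hence $\E[I_iO_i]=\E[I_i]+\E[O_i]-1=2$.

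We turn to the variance. Let $P$ be the edge set of the path between two distinct
leaves. Fix a direction of travel along $P$, and let $\xi_e=\pm\omega_e$ be equal to
$1$ when $e \in P$ points in that direction. The indicator of the event that $P$ is
a directed path, in one direction or the other, is
\[
2^{-|P|}\Big(\prod_{e \in P}(1+\xi_e)+\prod_{e \in P}(1-\xi_e)\Big)
=2^{1-|P|}\sum_{\substack{S \subseteq P \\ |S| \text{ even}}}\ \prod_{e \in S}\xi_e .
\]
The sum of these indicators over all unordered pairs of distinct leaves is $Z-n$.

Let $Q$ be a path of length $k \geq 2$ in $T$, with first edge $e$ and last edge $e'$.
A path $P$ contains both $e$ and $e'$ exactly when it contains $Q$. For all such $P$,
the product $\xi_e\xi_{e'}$ is the same function of the orientation: it equals $1$
exactly when $e$ and $e'$ point the same way along $Q$. Thus there is no
cancellation, and~(\ref{Eq:Kraft}), applied at the two ends of $Q$, gives
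\[
|\hat Z(\{e,e'\})|=\sum_{P \supseteq Q} 2^{1-|P|}=2^{1-k}.
\]
The tree has $n-2$ vertices of degree three, and $n-3$ edges joining two such
vertices. It therefore has $3(n-2)$ paths of length two and $4(n-3)$ paths of
length three. By~(\ref{Eq:Parseval}),
\[
\Var(Z) \geq \frac{3(n-2)}{4}+\frac{4(n-3)}{16}=n-\frac94 . \qedhere
\]
\end{proof}

\begin{definition}
The {\em transfer matrix} $K$ of $T$ has rows and columns indexed by the $n(n-1)$
ordered pairs of distinct leaves, and entries
\[
K\big((i,i'),(j,j')\big)=\Pr[i \to j,\ j' \to i'].
\]
\end{definition}

By Lemma~\ref{Lem:Tree}, one crossing of $T$ has total weight $3/2$, so two
independent crossings have total weight $9/4$. Two opposite crossings in the same
orientation can do better, even though they must use distinct leaves on each
side.

\begin{proposition}
The matrix $K$ is symmetric, and its largest eigenvalue $\lambda$ satisfies
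\[
\lambda \geq \frac94+\frac{n-9}{4n(n-1)}.
\]
\label{Prop:Eigenvalue}
\end{proposition}

\begin{proof}
Reversal maps the event $\{i \to j,\ j' \to i'\}$ to the event
$\{j \to i,\ i' \to j'\}$, which proves the symmetry. We compute the sum $\Sigma$ of
the entries of $K$ by inclusion--exclusion. The sum of $\Pr[i \to j,\ j' \to i']$
over all quadruples of leaves is $\E[Z^2]$. The quadruples with $i=i'$ contribute
$\sum_i \E[O_iI_i]=2n$, and so do those with $j=j'$. The quadruples satisfying both
equalities contribute $\sum_{i,j}\Pr[i \to j,\ j \to i]=n$, because an oriented
tree has no directed cycle. By Lemma~\ref{Lem:Tree},
\[
\Sigma=\E[Z^2]-3n \geq \frac94 n^2+\Big(n-\frac94\Big)-3n
=\frac94\,n(n-1)+\frac{n-9}{4}.
\]
The Rayleigh quotient of the constant vector is $\Sigma/(n(n-1))$, and it is at
most $\lambda$.
\end{proof}

\subsection{A Chain of Trees}

From now on $n=18$, so that $T$ has $34$ vertices, $K$ has $306$ rows, and
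\begin{equation}
\lambda \geq \frac94 \cdot \frac{307}{306}.
\label{Eq:Lambda}
\end{equation}
Fix $L \geq 2$. The non-negative matrix $K^L$ has the eigenvalue $\lambda^L$, so one
of its row sums is at least $\lambda^L$. Hence there are pairs $(a,b)$ and $(u,v)$ of
distinct leaves with
\begin{equation}
K^L\big((a,b),(u,v)\big) \geq \lambda^L/306.
\label{Eq:Entry}
\end{equation}

The graph $G$ is built from disjoint copies $T_1,\ldots,T_L$ of $T$. For every
$1 \leq k<L$ and every leaf $i$, we join leaf $i$ of $T_k$ to leaf $i$ of $T_{k+1}$ by a
new path of length $14$, which we call a {\it rail}. We regard $a$ and $b$ as leaves
of $T_1$. Finally, we add a vertex $s$ adjacent to the leaves $u$ and $v$ of $T_L$.

The graph $G$ is connected and has maximum degree three. The vertices $a,s,b$ have
degree two, and the number of vertices is
$34L+18 \cdot 13\,(L-1)+1 \leq 268L$. A rail is a directed path in a prescribed
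direction with probability $\epsilon=2^{-14}$. We put $\eta=3\epsilon/2$.

\begin{lemma}
Each of $\Pr[a \to s]$ and $\Pr[s \to b]$ is at most $\big(\eta(1+\eta)\big)^{L-1}$.
\label{Lem:Single}
\end{lemma}

\begin{proof}
We bound $\Pr[a \to s]$ by the sum of $2^{-|P|}$ over all paths $P$ from $a$ to $s$.
The same argument applies to $\Pr[b \to s]=\Pr[s \to b]$.

A path from $a$ to $s$ consists of some number $m$ of complete rails, which
alternate with $m+1$ leaf-to-leaf paths inside copies of $T$, followed by an edge
into $s$. The paths inside the trees may have length zero. If $j$ of the rails
are traversed towards $T_1$, then $m=L-1+2j$, and the sequence of visited trees
can be chosen in at most $\binom{m}{j}$ ways.

Fix this sequence. The path is then determined by the leaves at which it exits
the successive trees. By Lemma~\ref{Lem:Tree}, summing over each exit leaf costs
a factor of at most $3/2$. Each rail contributes $\epsilon$, and the last edge
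contributes $1/2$. The total for the sequence is therefore at most
$\frac12 (3/2)^{m+1}\epsilon^m=\frac34\eta^m$. Since
$\binom{m}{j}\eta^j \leq (1+\eta)^m$, we obtain
\[
\Pr[a \to s] \leq \frac34 \sum_{j \geq 0}\binom{L-1+2j}{j}\eta^{L-1+2j}
\leq \frac34 \big(\eta(1+\eta)\big)^{L-1}\sum_{j \geq 0}\big(\eta(1+\eta)^2\big)^j .
\]
The last sum is at most $4/3$, as $\eta(1+\eta)^2 \leq 1/4$.
\end{proof}

\begin{lemma}
We have
\[
\Pr[a \to s,\ s \to b] \geq
\frac14 \big(\epsilon^2(1-2\epsilon)^{16}\big)^{L-1}\,\frac{\lambda^L}{306}.
\]
\label{Lem:Joint}
\end{lemma}

\begin{proof}
Let $\pi_k=(i_k,i'_k)$, for $0 \leq k \leq L$, be a sequence of ordered pairs of
distinct leaves with $\pi_0=(a,b)$ and $\pi_L=(u,v)$. We associate with it the event
that all of the following hold:
\begin{itemize}
\item For $1 \leq k \leq L$, we have $i_{k-1} \to i_k$ and $i'_k \to i'_{k-1}$ inside
$T_k$.
\item For $1 \leq k<L$, rail $i_k$ is a directed path from $T_k$ to $T_{k+1}$, rail
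$i'_k$ is a directed path from $T_{k+1}$ to $T_k$, and none of the other $16$ rails
between these trees is a directed path.
\item The two edges at $s$ are directed from $u$ to $s$ and from $s$ to $v$.
\end{itemize}
This event implies $a \to s$ and $s \to b$. The trees, the rails, and the edges at
$s$ are edge-disjoint, so its probability is
\[
\frac14 \big(\epsilon^2(1-2\epsilon)^{16}\big)^{L-1}\prod_{k=1}^L K(\pi_{k-1},\pi_k).
\]
By the second condition, different sequences give disjoint events. The sum of
the products over $\pi_1,\ldots,\pi_{L-1}$ is $K^L((a,b),(u,v))$, and the lemma follows
from~(\ref{Eq:Entry}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cubic}]
By Lemmas~\ref{Lem:Single} and~\ref{Lem:Joint},
\[
\rho_G(a,s,b) \geq \frac{\lambda}{4 \cdot 306}
\left(\frac{4\lambda}{9}\cdot\frac{(1-2\epsilon)^{16}}{(1+3\epsilon/2)^2}\right)^{L-1}.
\]
Since $\lambda \geq 9/4$, the first factor is at least $1/544$. By~(\ref{Eq:Lambda}),
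the expression in parentheses is at least
\[
\frac{307}{306}(1-32\epsilon)(1-3\epsilon) \geq \frac{307}{306}\Big(1-\frac{35}{16384}\Big)
=\frac{5019143}{5013504}>1.001 . \qedhere
\]
\end{proof}

\begin{remark}
We have not tried to minimize the size of the graph. Any tree with at least ten
leaves works in the same way, provided that the rails are long enough.
\end{remark}

\section{Outerplanar Counterexamples}
\label{Sec:Outerplanar}

\subsection{Simulating Independent Arcs}

The two arcs of a randomly oriented edge exclude each other. We first show that
this dependence can be removed, up to an arbitrarily small error. Call a network
{\it flat} if it can be drawn with its vertices on a line segment, its terminals
at the two ends, and its edges as non-crossing curves on one side of the
segment.

\begin{lemma}
There are flat networks $R_k$, each an extension of a single edge joining the
terminals, such that $p(R_k) \to 1/2$ and $r(R_k) \to 1/4$ as $k \to \infty$.
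\label{Lem:Independent}
\end{lemma}

\begin{proof}
Let $N_0$ be a single edge. To form $N_{k+1}$, join two copies of $N_k$ in series and
add an edge between the two outer terminals. By induction, $N_k$ is flat. It is
also an extension of an edge: we first add a vertex adjacent to both ends, and
then extend each of the two new edges.

Let $q_k=1-p(N_k)$. Then $q_0=1/2$ and
\[
q_{k+1}=\frac12\big(1-(1-q_k)^2\big)=q_k-\frac{q_k^2}{2},
\]
so the numbers $q_k$ are positive and decrease to $0$. The terminals of $N_k$ are
adjacent, and hence at least one of the two connections between them is always
present. It follows that $r(N_k)=1-2q_k$.

Let $R_k$ consist of $m_k=\lceil (\ln 2)/q_k \rceil$ copies of $N_k$ in series. It is
again a flat extension of an edge. Since $m_kq_k \to \ln 2$,
\[
p(R_k)=(1-q_k)^{m_k} \to \frac12, \qquad r(R_k)=(1-2q_k)^{m_k} \to \frac14 . \qedhere
\]
\end{proof}

\subsection{A Hexagon with Two Chords}

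Let $H$ be the cycle $x,u_1,u_2,y,v_2,v_1$ together with the chords $u_1v_1$ and
$u_2v_2$.

\begin{proposition}
Give the six edges of the cycle the parameters $(1/2,1/4)$, and give the two
chords the parameters $(1/2,0)$. Then
\[
\Pr[x \to y]\,\Pr[y \to x]=\frac{441}{4096}, \qquad
\Pr[x \to y,\ y \to x]=\frac{442}{4096}.
\]
\label{Prop:Hexagon}
\end{proposition}

\begin{proof}
Each of the pairs $\{xu_1,xv_1\}$, $\{u_1u_2,v_1v_2\}$, $\{u_2y,v_2y\}$ is a cut
separating $x$ from $y$. A path from $x$ to $y$ crosses such a cut an odd number of
times, and hence exactly once. It therefore uses the edges of the cycle only in
the forward direction, from the side of $x$ to the side of $y$. Likewise, a path
from $y$ to $x$ uses them only backwards. Thus, given the orientation $\omega$ of
the chords, the events $x \to y$ and $y \to x$ are independent. If $F(\omega)$ is
the conditional probability of the first, then $F(-\omega)$ is that of the second.

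To compute $F$, let $A$ be the set of letters $w \in \{u,v\}$ such that $x \to w_1$
inside the triangle $xu_1v_1$. Let $B$ be the set of letters $w$ such that
$w_2 \to y$ inside the triangle $u_2v_2y$. Then $x \to y$ if and only if the arc from
$w_1$ to $w_2$ is open for some $w \in A \cap B$.

Given $\omega$, the sets $A$ and $B$ are independent. Each is $\{u,v\}$ with
probability $1/2$, a singleton with probability $1/4$, and empty otherwise. For $A$,
the singleton is the letter at the head of the first chord. For $B$, it is the
letter at the tail of the second chord. So $|A \cap B|=2$ with probability $1/4$. The
probability that $|A \cap B|=1$ is $1/4$ if the heads of the two chords carry the
same letter, and $1/4+1/16$ if they do not. Accordingly,
\[
F(\omega)=\frac14\cdot\frac34+\frac14\cdot\frac12=\frac{10}{32}
\qquad\text{or}\qquad
F(\omega)=\frac14\cdot\frac34+\frac5{16}\cdot\frac12=\frac{11}{32}.
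\]
Taking the reference direction of each chord to be from $u_i$ to $v_i$, we get
\[
F(\omega)=\frac{21}{64}-\frac{1}{64}\,\omega_1\omega_2 .
\]
Both connections therefore have probability $21/64$, and by~(\ref{Eq:Parseval})
their covariance is $1/64^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Outerplanar}]
Since
\[
\ln\frac{442}{441}>\frac1{442}>0.00226
\qquad\text{and}\qquad
\ln\frac{4096}{441}<2.23,
\]
the probabilities in Proposition~\ref{Prop:Hexagon} satisfy the strict
inequality~(\ref{Eq:Reciprocal}). Let $W$ be the network obtained from $H$ by
replacing each edge of the cycle by $R_k$. By Lemmas~\ref{Lem:Substitution}
and~\ref{Lem:Independent}, we can fix $k$ so large that the random orientation of
$W$ satisfies~(\ref{Eq:Reciprocal}). As $R_k$ is flat, the vertices of $W$ can be placed
on a circle so that the edges are non-crossing chords. Thus $W$ is outerplanar,
and the first assertion is proved.

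Write $p=p(W)$ and $r=r(W)$, so that $r>p^2$. Join $L$ copies of $W$ in series, and
call the two outer terminals $x$ and $y$. Attach two pendant vertices $a$ and $b$ to
$x$, and add two vertices $s$ and $z$ that form a triangle with $y$. The resulting
graph $G$ is outerplanar, since it is made of outerplanar graphs glued at cut
vertices. The vertex $s$ has degree two. In the triangle,
$\Pr[y \to s]=5/8$ and $\Pr[y \to s,\ s \to y]=1/4$. Hence
\[
\Pr[a \to s]=\Pr[s \to b]=\frac12 \cdot p^L \cdot \frac58, \qquad
\Pr[a \to s,\ s \to b]=\frac14 \cdot r^L \cdot \frac14,
\]
and so
\[
\rho_G(a,s,b)=\frac{16}{25}\Big(\frac{r}{p^2}\Big)^L .
\]
The number of vertices of $G$ grows linearly in $L$, which gives the second
assertion.
\end{proof}

\section{A Criterion for Non-Positive Correlation}
\label{Sec:Criterion}

Each implication in Theorem~\ref{Thm:Criterion} comes from one half of the
Harris inequality. In the first the independent bits are the edges, and in the
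second they are the arcs.

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Assume that the first condition holds. It is preserved by the two operations
that define an extension. Indeed, suppose that one of them is applied to an edge
$uv$ and creates a vertex $w$. A path between old vertices that visits $w$ contains
$u,w,v$ or $v,w,u$, and replacing this segment by the edge $uv$ gives a path in the
old graph. So if a path from $a$ to $s$ and a path from $t$ to $b$ traverse some edge
in the same direction after the operation, then two such paths existed before
it. It is therefore enough to prove the inequality for $H$ itself.

Let $E_1$ be the set of edges that lie on a path from $a$ to $s$, let $E_2$ be the
corresponding set for $t$ and $b$, and put $E_0=E_1 \cap E_2$. By assumption, each edge
of $E_0$ is traversed in only one direction by the paths from $a$ to $s$, and only
in the opposite direction by the paths from $t$ to $b$. Take the former as its
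reference direction. For an orientation $\omega$ of $E_0$, let
\[
F_1(\omega)=\Pr[a \to s \mid \omega], \qquad F_2(\omega)=\Pr[t \to b \mid \omega].
\]
Then $F_1$ is non-decreasing and $F_2$ is non-increasing. Given $\omega$, the two
events depend on the disjoint sets $E_1 \setminus E_0$ and $E_2 \setminus E_0$, so they are
conditionally independent. By Theorem~\ref{Thm:Harris},
\[
\Pr[a \to s,\ t \to b]=\E[F_1F_2] \leq \E[F_1]\,\E[F_2]=\Pr[a \to s]\,\Pr[t \to b].
\]

Conversely, assume that some arc $\alpha$ lies on a path from $a$ to $s$ and on a
path from $t$ to $b$. Give all edges of $H$ the parameters $(1/2,1/4)$, so that all
arcs are independent. Let $f$ and $g$ be the indicators of $a \to s$ and $t \to b$, and
let $X$ be the indicator that $\alpha$ is open. Both $f$ and $g$ are non-decreasing
functions of the set of open arcs. If the open arcs are exactly those of a path
from $a$ to $s$ through $\alpha$, then closing $\alpha$ changes $f$ from $1$ to $0$. Thus
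$\E[f \mid X=1]>\E[f \mid X=0]$, and the same holds for $g$. In the decomposition
\[
\Cov(f,g)=\E\big[\Cov(f,g \mid X)\big]+\Cov\big(\E[f \mid X],\E[g \mid X]\big),
\]
the first term is non-negative by Theorem~\ref{Thm:Harris}, and the second is
positive. Now replace every edge of $H$ by $R_k$. This gives an extension of $H$. By
Lemmas~\ref{Lem:Substitution} and~\ref{Lem:Independent}, the two events are
positively correlated in its random orientation when $k$ is large.
\end{proof}

\begin{remark}
When $t=s$ and $b=a$, the first condition says that no edge is traversed in both
directions by paths from $a$ to $s$. This is the property that appears in
Duffin's characterization of series-parallel networks~\cite{Duffin}.
\end{remark}

Our two constructions achieve small degrees and planarity separately. This
leaves the following question.

\begin{question}
Does Conjecture~\ref{Conj} hold for planar graphs of maximum degree three?
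\end{question}

It is also natural to ask how strong the correlation between opposite
connections can be. The number defined below is at least $1$ trivially, and is
smaller than $1.998$ by Theorem~\ref{Thm:Outerplanar}.

\begin{question}
What is the largest $\gamma$ such that
$\Pr[x \to y,\ y \to x] \leq \Pr[x \to y]^{\gamma}$ for all vertices $x,y$ of all
randomly oriented graphs? In particular, is it greater than $1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AJL} S.E. Alm, S. Janson, and S. Linusson, Correlations for Paths in
Random Orientations of $G(n,p)$ and $G(n,m)$, {\it Random Structures and
Algorithms} \textbf{39} (2011), pp.~486--506.

\bibitem{AL} S.E. Alm and S. Linusson, A Counter-Intuitive Correlation in a
Random Tournament, {\it Combin. Probab. Comput.} \textbf{20} (2011), pp.~1--9.

\bibitem{Duffin} R.J. Duffin, Topology of Series-Parallel Networks,
{\it J. Math. Anal. Appl.} \textbf{10} (1965), pp.~303--318.

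\bibitem{GPZ} N. Gladkov, I. Pak, and A. Zimin, The Bunkbed Conjecture is
False, {\it Proc. Natl. Acad. Sci. USA} \textbf{122} (2025).

\bibitem{Harris} T.E. Harris, A Lower Bound for the Critical Probability in a
Certain Percolation Process, {\it Proc. Cambridge Philos. Soc.} \textbf{56}
(1960), pp.~13--20.

\bibitem{LL} M. Leander and S. Linusson, Correlation of Paths between Distinct
Vertices in a Randomly Oriented Graph, {\it Math. Scand.} \textbf{116} (2015),
pp.~287--300.

\bibitem{Linusson} S. Linusson, A Note on Correlations in Randomly Oriented
Graphs, preprint, 2009.

\bibitem{McDiarmid} C. McDiarmid, General Percolation and Random Graphs,
{\it Adv. in Appl. Probab.} \textbf{13} (1981), pp.~40--60.

\bibitem{MS} E.F. Moore and C.E. Shannon, Reliable Circuits Using Less Reliable
Relays, {\it J. Franklin Inst.} \textbf{262} (1956), pp.~191--208 and 281--297.

\bibitem{Narayanan} B. Narayanan, Connections in Randomly Oriented Graphs,
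{\it Combin. Probab. Comput.} \textbf{27} (2018), pp.~667--671.

\bibitem{ODonnell} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\end{thebibliography}
\end{document}
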